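\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\setlist[enumerate,2]{label={\normalfont(\alph*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
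\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\FG}{\mathfrak G}
\newcommand{\G}{\mathsf G}
\newcommand{\W}{\mathsf W}
\newcommand{\HW}{\mathsf H_\omega}
\newcommand{\AW}{\mathsf A_\omega}
\newcommand{\LW}{\mathsf L_\omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\yos}[2]{{}^{#2}\!#1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Solving Integral Monotone Inclusions\\ at the Monte Carlo Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
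\maketitle

\begin{abstract}
Integral monotone inclusions extend the composite inclusions of
splitting theory from finitely many maximally monotone operators to
an arbitrary measurable family. We determine when, and how fast, they
can be solved by sampling the operators. We propose a splitting
algorithm which draws one operator per iteration and evaluates its
resolvent at two points. Under the sole assumption that a
Kuhn--Tucker point exists, the residual after $n$ iterations is
$O(1/\sqrt n)$, with a constant that depends only on the norm of that
point. This is the rate of Monte Carlo integration, and it cannot be
improved. An arbitrarily slight slowdown makes the primal--dual
iterates converge strongly, and no sampling method converges on all
problems without such a slowdown. For problems with no Kuhn--Tucker
point we locate the limit of solvability: a solution can be computed
from samples if it has a multiplier in a prescribed Orlicz class,
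however close to $L^1$, whereas no method succeeds for all integrable
multipliers. Applications are given to stochastic fixed point problems
and to multistage variational inequalities with arbitrary
distributions.
\end{abstract}

\noindent{\small\textbf{MSC classification.} 47H05, 47J25, 90C15, 65K15}

\section{Introduction}
\label{sec:1}

Let $\W$ and $(\mathsf A_k)_{1\leq k\leq p}$ be maximally monotone
operators on real Hilbert spaces $\G$ and
$(\mathsf H_k)_{1\leq k\leq p}$, and let the operators
$\mathsf L_k\colon\G\to\mathsf H_k$ be linear and bounded. A basic
achievement of splitting theory is that the inclusion
\begin{equation}
\label{e:finite}
0\in\W z+\sum_{k=1}^p\mathsf L_k^*\bigl(\mathsf A_k(\mathsf L_kz)\bigr)
\end{equation}
can be solved by using each operator separately, provided only that a
Kuhn--Tucker point exists \cite{Bric11,Acta24}. Neither Lipschitz
continuity, nor strong monotonicity, nor the maximality of the sum is
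needed. By means of Hilbert direct integrals, B\`ui and Combettes
\cite{BuiC23} replaced the sum in \eqref{e:finite} by an integral.
Their model contains stochastic programs, stochastic variational
inequalities, and feasibility problems with infinitely many
constraints. We work in their setting, under a normalization which
entails no loss of generality (Remark~\ref{r:normal}).

\begin{assumption}
\label{a:1}
The data satisfy the following.
\begin{enumerate}[label={\normalfont[\Alph*]}]
\item
$(\Omega,\mathcal F,\mu)$ is a complete probability space,
$((\HW)_{\omega\in\Omega},\FG)$ is a measurable vector field of real
Hilbert spaces \cite[Definition~1.1]{BuiC23}, and $\HH$ is its Hilbert
direct integral, that is, the space of (classes of) square-integrable
fields in $\FG$.
\item
$\G$ is a separable real Hilbert space and $\W\colon\G\to2^{\G}$ is
maximally monotone.
\item
Each $\LW\colon\G\to\HW$ is linear with $\norm{\LW}\leq1$ and, for
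every $z\in\G$, the field $Lz\colon\omega\mapsto\LW z$ belongs to
$\FG$.
\item
Each $\AW\colon\HW\to2^{\HW}$ is maximally monotone and, for every
$x\in\FG$, the field $\omega\mapsto J_{\AW}(x(\omega))$ belongs to
$\FG$.
\item
\label{a:1e}
The direct integral
$A\colon x\mapsto\{u\in\HH\mid u(\omega)\in\AW(x(\omega))\
\mu\text{-a.e.}\}$ has a nonempty domain in $\HH$.
\end{enumerate}
\end{assumption}

\begin{problem}[{\cite[Problem~5.3]{BuiC23}}]
\label{prob:1}
Under Assumption~\ref{a:1}, and with the integral taken in the sense
of Aumann,
\begin{equation}
\label{e:primal}
\text{find }z\in\G\text{ such that }
0\in\W z+\int_\Omega\LW^*\bigl(\AW(\LW z)\bigr)\mu(d\omega).
\end{equation}
\end{problem}

\begin{definition}
\label{d:1}
A \emph{multiplier} of $z\in\G$ is a field $u\in\FG$ such that
$\int_\Omega\norm{u(\omega)}\mu(d\omega)<+\infty$,
\begin{equation}
u(\omega)\in\AW(\LW z)\ \ \mu\text{-a.e.},\quad\text{and}\quad
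-\int_\Omega\LW^*\bigl(u(\omega)\bigr)\mu(d\omega)\in\W z.
\end{equation}
If in addition $u\in\HH$, then $(z,u)$ is a \emph{Kuhn--Tucker point}.
\end{definition}

A point which has a multiplier solves \eqref{e:primal}. The
Kuhn--Tucker points are the zeros of the operator
\begin{equation}
\label{e:K}
\KK\colon\G\oplus\HH\to2^{\G\oplus\HH}\colon
(z,u)\mapsto(\W z+L^*u)\times(-Lz+A^{-1}u),
\end{equation}
and they exist precisely when the dual problem of
\cite[Theorem~5.4]{BuiC23} is solvable. We measure the quality of a
pair $y=(z,u)$ by its \emph{residual}
$\res(y)=\inf\{\norm k\mid k\in\KK y\}$. Thus, $\res(z,u)\leq\delta$
means that there exist $w\in\W z$ and $x\in\HH$ such that
$u(\omega)\in\AW(x(\omega))$ $\mu$-a.e.\ and
\begin{equation}
\Bigl\lVert w+\int_\Omega\LW^*\bigl(u(\omega)\bigr)\mu(d\omega)
\Bigr\rVert^2+\int_\Omega\norm{x(\omega)-\LW z}^2\mu(d\omega)
\leq\delta^2.
\end{equation}

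It is pointed out in \cite[Remark~5.5]{BuiC23} that standard splitting
methods can be applied to $\KK$. However, each of their iterations
evaluates the resolvent of every $\AW$, computes an integral over
$\Omega$ exactly, and updates a vector in $\HH$. When $\Omega$ is
infinite, these are not finite operations. Methods which sample the
operators do run in finite time per iteration, but their theory is much
weaker than that of \eqref{e:finite}. For general operators, the
reference result is due to Bianchi \cite{Bian16} (see also
\cite{BiHa16,Sali19}): weighted averages of the stochastic proximal
point iterates converge weakly if the integral operator is maximal, if
its zeros have square-integrable multipliers, and if a uniform
integrability condition holds. No rate is provided and the iterates
themselves may diverge. Convergence of the iterates is known for
subdifferentials under further conditions \cite{Mada26,Pisc26}, and
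rates are known for smooth convex programs with almost sure constraints
\cite{Ferc19}. Set-valued operators are also approached through
regularized empirical problems in \cite{Arec26}. Sharp residual bounds
have been obtained recently when the sampled operators are single-valued
and their mean is Lipschitzian
\cite{CaiS22,Chen24,KimA26,LeeK26,Yoon26a,Yoon26b}.

Our goal is to solve Problem~\ref{prob:1} by sampling, at the optimal
speed, under the very hypothesis which suffices for \eqref{e:finite}.
The method is the following, where
$\yos{\AW}{\gamma}=(\Id-J_{\gamma\AW})/\gamma$.

\begin{algorithm}
\label{alg:1}
Let $(\gamma_n)_{n\in\NN}$ and $(\eps_n)_{n\in\NN}$ be strictly
positive, set $\alpha_n=4/(n+320)$, and let $(\omega_n)_{n\in\NN}$ be
independent with law $\mu$. Set $z_0=J_{\gamma_0\W}0$, $v_0=0$, and
\begin{equation}
\label{e:alg}
\begin{array}{l}
\text{for }n=0,1,\ldots\\
\left\lfloor
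\begin{array}{l}
z_{n+1}=J_{\gamma_n\W/6}\bigl(z_n-\gamma_n(v_n+\eps_nz_n)/6\bigr)\\[1mm]
q_n=\mathsf L_{\omega_n}^*\bigl(
\yos{\mathsf A_{\omega_n}}{\gamma_{n+1}}(\mathsf L_{\omega_n}z_{n+1})
-(1-\alpha_n)\,
\yos{\mathsf A_{\omega_n}}{\gamma_n}(\mathsf L_{\omega_n}z_n)\bigr)\\[1mm]
v_{n+1}=(1-\alpha_n)v_n+q_n.
\end{array}
\right.
\end{array}
\end{equation}
The $n$th dual iterate is the field
$u_n\colon\omega\mapsto\yos{\AW}{\gamma_n}(\LW z_n)$.
\end{algorithm}

Only $z_n$ and $v_n$ are carried from one iteration to the next. The
field $u_n$ is never stored, and its value at any $\omega$ costs one
resolvent evaluation. We prove in Theorem~\ref{t:1} that, for a choice
of parameters which does not depend on the problem, every Kuhn--Tucker
point $\bar y$ satisfies
\begin{equation}
\label{e:main}
(\forall n\in\NN)\quad
\sqrt{\EE\res(z_n,u_n)^2}\leq\frac{126\,\norm{\bar y}}{\sqrt{n+320}}.
\end{equation}
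Solving an integral inclusion is therefore no harder, in order of
magnitude, than evaluating a single integral by the Monte Carlo method.
Slightly larger parameters make $(z_n,u_n)_{n\in\NN}$ converge strongly
and almost surely to a Kuhn--Tucker point.

The ingredients of \eqref{e:alg} have precedents. The vanishing
Tikhonov term goes back to \cite{Baku74,Bruc74} and appears in
stochastic approximation in \cite{Kosh13}. The recursion for $v_n$ is
the estimator of Cutkosky and Orabona \cite{Cutk19}. The closest work is
that of Lee and Kim \cite{LeeK26}, who combine anchoring with variance
reduction and obtain the rate $n^{-1/2}$, without logarithmic factor,
for Lipschitzian operators with mean-square Lipschitzian noise. Such
results do not yield \eqref{e:main} by smoothing. Indeed, reaching an
accuracy $\delta$ calls for Yosida approximations of index of order
$\delta$, and their Lipschitz constant and standard deviation can then
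be of order $1/\delta$. What makes \eqref{e:main} possible is that the
monotonicity of $A$ pays exactly for the variance of the estimator,
whatever the index, and that the remaining noise is controlled by the
Tikhonov curve of $\KK$.

Section~\ref{sec:2} collects notation and tools. The algorithm is
analyzed in Section~\ref{sec:3}. In Section~\ref{sec:4} we drop the
existence of a Kuhn--Tucker point and show that any prescribed amount of
integrability of a multiplier beyond $L^1$ suffices to compute a
solution. Section~\ref{sec:5} proves that these results are sharp in
three respects: the rate, the price of convergence, and the
integrability threshold. Section~\ref{sec:6} is devoted to applications.

\section{Notation and theoretical tools}
\label{sec:2}

\subsection{Notation}

Our reference for monotone operators is \cite{Livre1}. All scalar
products and norms are written $\scal{\cdot}{\cdot}$ and
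$\norm{\cdot}$, and the words increasing and decreasing are meant in the
wide sense. The domain, the graph, and the set of zeros of an operator
$B$ are $\dom B$, $\gra B$, and $\zer B$, and $N_C$ is the normal cone
operator of a convex set $C$. Let $B$ be maximally monotone and let
$\gamma>0$. The resolvent $J_{\gamma B}=(\Id+\gamma B)^{-1}$ and
$\Id-J_{\gamma B}$ are nonexpansive. The Yosida approximation
$\yos B\gamma=(\Id-J_{\gamma B})/\gamma$ is $\gamma$-cocoercive, hence
$\gamma^{-1}$-Lipschitzian, and
\begin{equation}
\label{e:yosida}
u=\yos B\gamma x\quad\Leftrightarrow\quad u\in B(x-\gamma u).
\end{equation}
The sum of $B$ and an everywhere defined continuous monotone operator
is maximally monotone. Throughout,
\begin{equation}
(\forall n\in\NN)\quad\kappa_n=\frac{320}{n+320}
\quad\text{and}\quad\alpha_n=\frac4{n+320}=\frac{\kappa_n}{80}.
\end{equation}
No attempt has been made to optimize the numerical constants.

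\subsection{Direct integrals}

\begin{lemma}[{\cite[Lemma~2.2, Theorem~3.8, and
Proposition~3.12]{BuiC23}}]
\label{l:1}
Under Assumption~\ref{a:1}, we have the following.
\begin{enumerate}
\item
\label{l:1i}
$\FG$ is stable under multiplication by measurable real-valued functions
and under almost everywhere weak limits of sequences.
\item
\label{l:1ii}
$A$ is maximally monotone and, for every $\gamma>0$ and $x\in\HH$,
$\yos A\gamma x$ is the field
$\omega\mapsto\yos{\AW}{\gamma}(x(\omega))$.
\item
\label{l:1iii}
For every $u\in\FG$, the mapping $\omega\mapsto\LW^*(u(\omega))$ is
measurable. Moreover, $L\colon\G\to\HH$ is linear, $\norm L\leq1$, and
$L^*\colon u\mapsto\int_\Omega\LW^*(u(\omega))\mu(d\omega)$.
\end{enumerate}
\end{lemma}

\begin{remark}
\label{r:normal}
In \cite{BuiC23}, $\mu$ is $\sigma$-finite and
$\int_\Omega\norm{\LW}^2\mu(d\omega)<+\infty$. Choose a strictly
positive probability density $\pi$ and a constant $\chi>0$ such that
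$\norm{\LW}^2\leq\chi^2\pi(\omega)$, and replace $\mu$, $\LW$, and $\AW$
by
\begin{equation}
\pi\mu,\qquad\frac{\LW}{\chi\sqrt{\pi(\omega)}},\qquad\text{and}\qquad
\frac{\chi}{\sqrt{\pi(\omega)}}\,
\AW\bigl(\chi\sqrt{\pi(\omega)}\;\cdot\,\bigr).
\end{equation}
Then \eqref{e:primal} is unchanged and Assumption~\ref{a:1} holds. (The
measurability of the resolvents is postulated in \cite{BuiC23} on
square-integrable fields; it extends to $\FG$ by truncation.) A dual
variable $u$ becomes $\chi u/\sqrt\pi$, so that its norm is multiplied
by $\chi$, while the norm of the second component of $\KK$ is divided by
$\chi$.
\end{remark}

\subsection{Tikhonov curves}

\begin{lemma}
\label{l:2}
Let $B$ be maximally monotone and, for every $\eps>0$, set
$y^\eps=J_{B/\eps}0$.
\begin{enumerate}
\item
\label{l:2i}
The function $\eps\mapsto\norm{y^\eps}$ is decreasing.
\item
\label{l:2ii}
For every $(y,k)\in\gra B$ and $\eps>0$,
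$\eps\norm{y^\eps}\leq2\norm k+\eps\norm y$.
\item
\label{l:2iii}
As $\eps\downarrow0$, $y^\eps$ converges strongly to the element of
minimal norm of $\zer B$ if $\zer B\neq\varnothing$, and
$\norm{y^\eps}\to+\infty$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:2i}: Let $0<\delta<\eps$. Since $-\eps y^\eps\in By^\eps$,
monotonicity and the Cauchy--Schwarz inequality give
$(\eps\norm{y^\eps}-\delta\norm{y^\delta})
(\norm{y^\eps}-\norm{y^\delta})\leq0$. This rules out
$\norm{y^\eps}>\norm{y^\delta}$.

\ref{l:2ii}: The nonexpansive operator $\Id-J_{B/\eps}$ maps $0$ to
$-y^\eps$ and $y+k/\eps$ to $k/\eps$. Hence
$\norm{y^\eps}\leq\norm{k/\eps}+\norm{y+k/\eps}$.

\ref{l:2iii}: This is part of \cite[Theorem~23.48]{Livre1}.
\end{proof}

\section{Convergence of the splitting algorithm}
\label{sec:3}

The analysis uses only two properties of the vector $q_n$ in
\eqref{e:alg}. We isolate them, as this will allow us to treat
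multistage problems in Section~\ref{sec:6}.

\begin{assumption}
\label{a:2}
$\G$ is a separable real Hilbert space, $\HH$ is a real Hilbert space,
$\W\colon\G\to2^{\G}$ and $A\colon\HH\to2^{\HH}$ are maximally monotone,
and $L\colon\G\to\HH$ is linear with $\norm L\leq1$. In addition:
\begin{enumerate}[label={\normalfont[\Alph*]}]
\item
\label{a:2a}
$(\gamma_n)_{n\in\NN}$ and $(\eps_n)_{n\in\NN}$ are strictly positive
and decreasing, $\gamma_0\eps_0=1$, and
$(\gamma_n\eps_n/\kappa_n)_{n\in\NN}$ is increasing.
\item
\label{a:2b}
$z_0=J_{\gamma_0\W}0$, $v_0=0$, and, for every $n\in\NN$,
\begin{equation}
\label{e:scheme}
\begin{aligned}
u_n&=\yos A{\gamma_n}(Lz_n),&
z_{n+1}&=J_{\gamma_n\W/6}\bigl(z_n-\gamma_n(v_n+\eps_nz_n)/6\bigr),\\
d_n&=u_{n+1}-(1-\alpha_n)u_n,\qquad&
v_{n+1}&=(1-\alpha_n)v_n+q_n.
\end{aligned}
\end{equation}
\item
\label{a:2c}
$(\XX_n)_{n\in\NN}$ is a filtration and, for every $n\in\NN$, $q_n$ is
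an $\XX_{n+1}$-measurable square-integrable $\G$-valued random variable
such that
\begin{equation}
\EE(q_n\,|\,\XX_n)=L^*d_n\quad\text{and}\quad
\EE(\norm{q_n}^2\,|\,\XX_n)\leq\norm{d_n}^2.
\end{equation}
\end{enumerate}
\end{assumption}

Under this assumption, $v_n$, $z_{n+1}$, $u_{n+1}$, and $d_n$ are
$\XX_n$-measurable and square integrable. The operator $\KK$ of
\eqref{e:K} is maximally monotone \cite[Proposition~26.32(iii)]{Livre1}.
In particular, $\res$ is lower semicontinuous, hence Borel.

\begin{example}
\label{ex:1}
In the setting of Problem~\ref{prob:1}, Algorithm~\ref{alg:1} with
parameters as in Assumption~\ref{a:2}\ref{a:2a} satisfies
Assumption~\ref{a:2}, with
$\XX_n=\sigma(\omega_0,\ldots,\omega_{n-1})$. Indeed, by
Lemma~\ref{l:1}, the mapping
$(z,\omega)\mapsto\LW^*(\yos{\AW}{\gamma}(\LW z))$ is continuous in $z$
and measurable in $\omega$, hence jointly measurable. Moreover,
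$q_n=\mathsf L_{\omega_n}^*(d_n(\omega_n))$, where $\omega_n$ is
independent of $\XX_n$ and $\norm{\mathsf L_{\omega_n}}\leq1$. Thus
\ref{a:2c} follows from Fubini's theorem and
Lemma~\ref{l:1}\ref{l:1iii}.
\end{example}

The next result shows that the iterates follow a deterministic curve.
It does not assume that any solution exists.

\begin{proposition}
\label{p:1}
Suppose that Assumption~\ref{a:2} holds. For every $n\in\NN$, let
$\bar z_n$ be the unique zero of
$\W+\eps_n\Id+L^*\circ\yos A{\gamma_n}\circ L$, and set
\begin{equation}
\bar u_n=\yos A{\gamma_n}(L\bar z_n)\quad\text{and}\quad
\rho_n^2=\norm{\bar u_n}^2+\frac{\eps_n}{\gamma_n}\norm{\bar z_n}^2.
\end{equation}
Then there exist $\XX_n$-measurable random variables
$g_n\in\W z_n+\eps_nz_n+L^*u_n$ and $\Phi_n\geq0$ with the following
properties, for every $n\in\NN$.
\begin{enumerate}
\item
\label{p:1i}
$\eps_n^2\norm{z_n-\bar z_n}^2+\gamma_n\eps_n\norm{u_n-\bar u_n}^2
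\leq\norm{g_n}^2\leq2\Phi_n$.
\item
\label{p:1ii}
$\displaystyle\EE(\Phi_{n+1}\,|\,\XX_n)\leq
\Bigl(1-\frac3{n+320}\Bigr)\Phi_n+\frac{160\rho_n^2}{(n+320)^2}$.
\item
\label{p:1iii}
Let $(\tau_j)_{j\in\NN}$ be such that $(\tau_j^2/\kappa_j)_{j\in\NN}$ is
increasing and $\rho_j^2\leq\tau_j^2$ for every $j\in\NN$. Then
$\EE\Phi_n\leq4\kappa_n\tau_n^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $w_0=-\eps_0z_0$ and, for every $n\in\NN$,
\begin{equation}
\begin{aligned}
r_n&=6(z_n-z_{n+1})/\gamma_n,\quad&
w_{n+1}&=r_n-v_n-\eps_nz_n,\quad&
s_n&=w_n+v_n+\eps_nz_n,\\
e_n&=v_n-L^*u_n,&g_n&=s_n-e_n,&\Phi_n&=\norm{s_n}^2+\norm{e_n}^2.
\end{aligned}
\end{equation}
By the definition of the resolvent, $w_n\in\W z_n$. Hence
$g_n=w_n+\eps_nz_n+L^*u_n$ lies in the stated set. Since
$r_n-s_n=w_{n+1}-w_n$, the monotonicity of $\W$ gives
$\scal{r_n}{r_n-s_n}\leq0$, and therefore
\begin{equation}
\label{e:rs}
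\norm{r_n}\leq\norm{s_n}.
\end{equation}

\ref{p:1i}: Since $\W$ is monotone and $\yos A{\gamma_n}$ is
$\gamma_n$-cocoercive,
\begin{equation}
\eps_n\norm{z_n-\bar z_n}^2+\gamma_n\norm{u_n-\bar u_n}^2
\leq\scal{g_n}{z_n-\bar z_n}.
\end{equation}
Thus $\norm{z_n-\bar z_n}\leq\norm{g_n}/\eps_n$, and the right-hand side
is at most $\norm{g_n}^2/\eps_n$. This proves the first inequality. The
second one follows from $g_n=s_n-e_n$.

\ref{p:1ii}: Fix $n$ and omit it from $z_n$, $u_n$, $r_n$, $e_n$,
$\alpha_n$, $\gamma_n$, and $\eps_n$. Set $\lambda=\gamma\eps$.
Assumption~\ref{a:2}\ref{a:2a} gives $\kappa_n\leq\lambda\leq1$ and
$\gamma_{n+1}\eps_{n+1}/\lambda\geq\kappa_{n+1}/\kappa_n\geq1-\alpha/4$.
As both sequences decrease, we get
\begin{equation}
\label{e:par}
80\alpha\leq\lambda\leq1,\qquad
1-\frac\alpha4\leq\frac{\gamma_{n+1}}\gamma\leq1,\qquad
1-\frac\alpha4\leq\frac{\eps_{n+1}}\eps\leq1.
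\end{equation}
Set
\begin{equation}
h=u_{n+1}-u,\qquad\zeta=q_n-L^*d_n,\qquad
\beta=\gamma\eps_{n+1}/6,\qquad b=\alpha e+(\eps-\eps_{n+1})z.
\end{equation}
Since $d_n=h+\alpha u$, Assumption~\ref{a:2}\ref{a:2c} yields
$\EE(\zeta\,|\,\XX_n)=0$ and
$\EE(\norm\zeta^2\,|\,\XX_n)\leq2\norm h^2+2\alpha^2\norm u^2$.
By \eqref{e:scheme}, $e_{n+1}=(1-\alpha)e+\zeta$. In turn,
$v_{n+1}-v_n=L^*h-\alpha e+\zeta$ and
\begin{equation}
s_{n+1}=r+(v_{n+1}-v_n)+\eps_{n+1}z_{n+1}-\eps z
=(1-\beta)r+L^*h-b+\zeta.
\end{equation}
The vectors $r$, $h$, $b$, and $e$ are $\XX_n$-measurable. Expanding the
squares and using $\norm L\leq1$, we obtain
\begin{multline}
\label{e:expand}
\EE(\Phi_{n+1}\,|\,\XX_n)\leq(1-\beta)^2\norm r^2+(1-\alpha)^2\norm e^2
+2(1-\beta)\scal r{L^*h}+6\norm h^2\\
+2\norm r\,\norm b+2\norm b^2+4\alpha^2\norm u^2.
\end{multline}

We first show that the scalar product absorbs the term $6\norm h^2$.
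By \eqref{e:yosida}, $u\in A(Lz-\gamma u)$ and
$u_{n+1}\in A(Lz_{n+1}-\gamma_{n+1}u_{n+1})$. The monotonicity of $A$
therefore gives
\begin{equation}
-\frac\gamma6\scal r{L^*h}=\scal{L(z_{n+1}-z)}h
\geq\gamma_{n+1}\norm h^2-(\gamma-\gamma_{n+1})\scal uh.
\end{equation}
Since $5/3\leq2(1-\beta)\leq2$ and $10(1-\alpha/4)\geq9$, it follows from
\eqref{e:par} that
\begin{equation}
\label{e:absorb}
2(1-\beta)\scal r{L^*h}\leq-9\norm h^2+3\alpha\norm u\,\norm h
\leq-6\norm h^2+\frac34\alpha^2\norm u^2.
\end{equation}
Next, $(1-\alpha/4)\lambda/6\leq\beta\leq1/6$, so that
\begin{equation}
\label{e:beta}
(1-\beta)^2\leq1-\frac{11}6\beta\leq1-\frac\lambda4.
\end{equation}
Finally, $\norm b\leq\alpha\norm e+\alpha\eps\norm z/4$ and
$\eps^2\leq\eps/\gamma$. Hence
\begin{equation}
\label{e:b}
\begin{aligned}
2\norm r\,\norm b&\leq\Bigl(2\alpha+\frac\lambda8\Bigr)\norm r^2
+\frac\alpha2\norm e^2+\frac{\alpha^2\eps}{2\gamma}\norm z^2,\\
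2\norm b^2&\leq4\alpha^2\norm e^2+\frac{\alpha^2\eps}{4\gamma}\norm z^2.
\end{aligned}
\end{equation}
Insert \eqref{e:absorb}--\eqref{e:b} into \eqref{e:expand}. The
coefficients of $\norm r^2$ and $\norm e^2$ become $1-\lambda/8+2\alpha$
and $1-3\alpha/2+5\alpha^2$, and both are at most $1-\alpha$ by
\eqref{e:par}. In view of \eqref{e:rs},
\begin{equation}
\EE(\Phi_{n+1}\,|\,\XX_n)\leq(1-\alpha)\Phi_n
+5\alpha^2\Bigl(\norm u^2+\frac\eps\gamma\norm z^2\Bigr).
\end{equation}
By \ref{p:1i},
$\norm u^2+(\eps/\gamma)\norm z^2\leq2\rho_n^2+4\Phi_n/\lambda$, and
$20\alpha^2/\lambda\leq\alpha/4$ by \eqref{e:par}. Consequently,
$\EE(\Phi_{n+1}\,|\,\XX_n)\leq(1-3\alpha/4)\Phi_n+10\alpha^2\rho_n^2$,
which is the claim.

\ref{p:1iii}: We have $s_0=0$ and $e_0=-L^*u_0$. Since
$\gamma_0\eps_0=1$, $\bar z_0=J_{\gamma_0\W}(-\gamma_0L^*\bar u_0)$. Thus
$\norm{z_0-\bar z_0}\leq\gamma_0\norm{\bar u_0}$,
$\norm{u_0-\bar u_0}\leq\norm{\bar u_0}$, and
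$\Phi_0\leq4\norm{\bar u_0}^2\leq4\kappa_0\tau_0^2$. Now suppose that the
bound holds at rank $n$ and set $N=n+320$. Then \ref{p:1ii} gives
\begin{equation}
\EE\Phi_{n+1}\leq4\kappa_n\tau_n^2\Bigl(1-\frac3N+\frac1{8N}\Bigr)
\leq4\kappa_n\tau_n^2\frac{N^2}{(N+1)^2}
=4\kappa_{n+1}^2\frac{\tau_n^2}{\kappa_n}
\leq4\kappa_{n+1}\tau_{n+1}^2,
\end{equation}
and we conclude by induction.
\end{proof}

When $\gamma_n=\eps_n$, the curve in Proposition~\ref{p:1} is the
Tikhonov curve of $\KK$. This leads to our main theorem.

\begin{theorem}
\label{t:1}
Suppose that Assumption~\ref{a:2} holds with
$\gamma_n=\eps_n\downarrow0$, and set $y_n=(z_n,u_n)$ for every
$n\in\NN$.
\begin{enumerate}
\item
\label{t:1i}
For every $n\in\NN$ and $(y,k)\in\gra\KK$,
$\sqrt{\EE\res(y_n)^2}\leq14\norm k+7\eps_n\norm y$.
\item
\label{t:1ii}
Suppose that $\zer\KK\neq\varnothing$ and let $\bar y$ be its element of
minimal norm.
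\begin{enumerate}
\item
\label{t:1iia}
If $\eps_n=\sqrt{\kappa_n}$ for every $n\in\NN$, then \eqref{e:main}
holds.
\item
\label{t:1iib}
If $n\eps_n^2\to+\infty$, then $\EE\norm{y_n-\bar y}^2\to0$.
\item
\label{t:1iic}
If $\sum_{n\geq1}(n\eps_n)^{-2}<+\infty$, then
$\norm{y_n-\bar y}\to0$ almost surely and in mean square.
\end{enumerate}
\item
\label{t:1iii}
If $\zer\KK=\varnothing$ and $n\eps_n^2\to+\infty$, then
$\norm{y_n}\to+\infty$ in probability.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the notation of Proposition~\ref{p:1} and set
$\bar y_n=(\bar z_n,\bar u_n)$. By \eqref{e:yosida},
\begin{equation}
\label{e:inK}
\bar y_n=J_{\KK/\eps_n}0\quad\text{and}\quad
(g_n,0)-\eps_ny_n\in\KK y_n.
\end{equation}
Thus $\rho_n=\norm{\bar y_n}$ increases with $n$ by
Lemma~\ref{l:2}\ref{l:2i}, and Proposition~\ref{p:1}\ref{p:1iii} applies
with $\tau_n=\rho_n$. We obtain
\begin{equation}
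\label{e:track}
\eps_n^2\norm{y_n-\bar y_n}^2\leq\norm{g_n}^2\leq2\Phi_n
\quad\text{and}\quad\EE\Phi_n\leq4\kappa_n\norm{\bar y_n}^2.
\end{equation}

\ref{t:1i}: By \eqref{e:inK} and \eqref{e:track},
$\res(y_n)\leq\norm{g_n}+\eps_n\norm{y_n}
\leq2\norm{g_n}+\eps_n\norm{\bar y_n}$. Since $\kappa_n\leq\eps_n^2$,
it follows that
$\sqrt{\EE\res(y_n)^2}\leq(2\sqrt8+1)\eps_n\norm{\bar y_n}
\leq7\eps_n\norm{\bar y_n}$. Now apply Lemma~\ref{l:2}\ref{l:2ii}.

\ref{t:1iia}: Use \ref{t:1i} with $(y,k)=(\bar y,0)$, and note that
$7\sqrt{320}<126$.

\ref{t:1iib}: By Lemma~\ref{l:2}, $\bar y_n\to\bar y$ and
$\norm{\bar y_n}\leq\norm{\bar y}$. By \eqref{e:track},
$\EE\norm{y_n-\bar y_n}^2\leq8\norm{\bar y}^2\kappa_n/\eps_n^2\to0$.

\ref{t:1iic}: The increasing sequence $(\eps_n^2/\kappa_n)_{n\in\NN}$ is
unbounded, for otherwise the series would diverge. Hence \ref{t:1iib}
applies and $\Psi_n=\Phi_n/\eps_n^2$ satisfies $\EE\Psi_n\to0$. With
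$N=n+320$, we have $\eps_n^2/\eps_{n+1}^2\leq1+1/N$. Therefore
Proposition~\ref{p:1}\ref{p:1ii} gives
\begin{equation}
\EE(\Psi_{n+1}\,|\,\XX_n)\leq\Psi_n+
\frac{160\norm{\bar y}^2}{N^2\eps_{n+1}^2}.
\end{equation}
The last terms are deterministic and summable. Adding the tail of their
series to $\Psi_n$ produces a nonnegative supermartingale, so that
$(\Psi_n)_{n\in\NN}$ converges almost surely. Its limit is $0$ by
Fatou's lemma, and $\norm{y_n-\bar y_n}^2\leq2\Psi_n$.

\ref{t:1iii}: By Lemma~\ref{l:2}\ref{l:2iii},
$\norm{\bar y_n}\to+\infty$. By \eqref{e:track} and Markov's inequality,
the probability that $\norm{y_n}<\norm{\bar y_n}/2$ is at most
$32\kappa_n/\eps_n^2$, which tends to $0$.
\end{proof}

\begin{corollary}
\label{c:1}
Suppose that Problem~\ref{prob:1} has a Kuhn--Tucker point, let
$\bar y=(\bar z,\bar u)$ be the one of minimal norm, and run
Algorithm~\ref{alg:1} with
$\gamma_n=\eps_n=\sqrt{\kappa_n}\ln(n+320)/\ln320$. Then, almost surely,
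$(z_n)_{n\in\NN}$ converges strongly to the solution $\bar z$ of
\eqref{e:primal} and $(u_n)_{n\in\NN}$ converges strongly to $\bar u$.
Moreover,
\begin{equation}
(\forall n\in\NN)\quad
\sqrt{\EE\res(z_n,u_n)^2}\leq
22\,\norm{\bar y}\,\frac{\ln(n+320)}{\sqrt{n+320}}.
\end{equation}
\end{corollary}
\begin{proof}
These parameters satisfy Assumption~\ref{a:2}\ref{a:2a} and the
summability condition of Theorem~\ref{t:1}\ref{t:1iic}. The claims
follow from Example~\ref{ex:1} and Theorem~\ref{t:1}.
\end{proof}

\begin{remark}
\label{r:1}
Let us comment on these results.
\begin{enumerate}
\item
In comparison with \cite{Bian16}, weak convergence of averages is
replaced by strong convergence of the iterates, dual ones included, and
a rate is obtained. The integral operator need not be maximal and no
condition is placed on the relative position of the domains.
\item
The order in \eqref{e:main} is the one classically guaranteed for $n$
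exact steps of the proximal point algorithm applied to $\KK$, each of
which involves all the operators.
\item
The logarithm in Corollary~\ref{c:1} is just one choice. By
Theorem~\ref{t:1}\ref{t:1iib}, a factor tending to $+\infty$ as slowly as
desired suffices for convergence in mean square.
\end{enumerate}
\end{remark}

\section{Inclusions without Kuhn--Tucker points}
\label{sec:4}

Problem~\ref{prob:1} may have solutions while its dual has none, since
the Aumann integral requires only integrability of the selections. To
cover this situation, we replace the quadratic regularization of the
multiplier by one that grows barely faster than linearly.

\begin{definition}
\label{d:2}
A \emph{gauge} is a function
$\varphi\colon t\mapsto\int_0^t\theta(s)\,ds$ on $[0,+\infty[$, where
$\theta\colon[0,+\infty[\,\to[0,+\infty[$ is concave, $1$-Lipschitzian,
and unbounded, with $\theta(0)=0$.
\end{definition}

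The choice $\theta(t)=\ln(1+t)$ corresponds to the class $L\ln L$, which
contains every $L^p$ with $p>1$. Moreover, each multiplier $u$ satisfies
$\int\varphi(\norm u)\,d\mu<+\infty$ for some gauge. To see this, take
$0=t_0<1\leq t_1<\cdots$ with increasing gaps and
$\int_{\norm u>t_j}\norm u\,d\mu\leq2^{-j}$ for $j\geq1$, and let
$\theta$ be piecewise affine with $\theta(t_j)=j$.

Fix a gauge. Then $\theta$ is strictly increasing, $\varphi(t)/t$
increases to $+\infty$, and
\begin{equation}
\label{e:gauge}
(\forall s\geq0)(\forall t\geq0)\quad
t\theta(t)\leq2\varphi(t)\quad\text{and}\quad
t\theta(s)\leq2\varphi(s)+2\varphi(t).
\end{equation}
On each $\HW$, set $\phi=\varphi(\norm\cdot)$, so that
$\nabla\phi(a)=\theta(\norm a)a/\norm a$ for $a\neq0$. The function
$s\mapsto s^2/2-\varphi(s)$ is convex and increasing, and therefore
$\nabla\phi$ is firmly nonexpansive. Likewise, with
$c_t=\theta(t+1)-\theta(t)>0$, the function
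$s\mapsto\varphi(s)-c_ts^2/2$ is convex and increasing on $[0,t]$. Hence
$\phi$ is $c_t$-strongly convex on the ball of center $0$ and radius
$t$. For $\eps\in\,]0,1]$, define
\begin{equation}
\mathsf Y_{\eps,\omega}=(\AW^{-1}+\eps\nabla\phi)^{-1},
\quad\text{that is,}\quad
a\in\mathsf Y_{\eps,\omega}x\;\Leftrightarrow\;
a\in\AW\bigl(x-\eps\nabla\phi(a)\bigr).
\end{equation}

\begin{lemma}
\label{l:3}
Suppose that Assumption~\ref{a:1} holds and let $\eps\in\,]0,1]$.
\begin{enumerate}
\item
\label{l:3i}
Let $(x_0,a_0)\in\gra\AW$ and $a\in\mathsf Y_{\eps,\omega}x$. Then
$\eps(\phi(a)-\phi(a_0))\leq\norm{a-a_0}\,\norm{x-x_0}$.
\item
\label{l:3ii}
$\mathsf Y_{\eps,\omega}$ is monotone, everywhere defined,
single-valued, and continuous.
\item
\label{l:3iii}
For every $z\in\G$, the field
$\omega\mapsto\mathsf Y_{\eps,\omega}(\LW z)$ belongs to $\FG$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:3i}: Combine $\scal{a-a_0}{x-\eps\nabla\phi(a)-x_0}\geq0$ with
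$\phi(a)-\phi(a_0)\leq\scal{a-a_0}{\nabla\phi(a)}$.

\ref{l:3ii}: The operator is maximally monotone. Since $\varphi$ is
superlinear, \ref{l:3i} shows that it maps bounded sets to bounded sets.
A maximally monotone operator with this property has full domain
\cite[Chapter~21]{Livre1}. The strong convexity of $\phi$ on balls then
makes it single-valued and Lipschitzian on bounded sets.

\ref{l:3iii}: The vector $\mathsf Y_{\eps,\omega}(\LW z)$ is the unique
zero of $\AW^{-1}+\eps\nabla\phi-\LW z$. By the convergence theorem for
the forward--backward algorithm \cite[Theorem~26.14]{Livre1}, it is the
weak limit of the iterates of
$a\mapsto(\Id-J_{\AW})(a+\LW z-\eps\nabla\phi(a))$ started at $0$. As
functions of $\omega$, these iterates belong to $\FG$, and so does their
limit by Lemma~\ref{l:1}\ref{l:1i}.
\end{proof}

\begin{theorem}
\label{t:2}
Consider Problem~\ref{prob:1}. Let $\varphi$ be a gauge, let
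$(p_k)_{k\geq1}$ be a strictly increasing sequence of integers such that
$\theta(p_k^{1/4})\geq k^3$, and let $(\omega_i)_{i\in\NN}$ be
independent with law $\mu$. For every $k\geq1$, let $\widehat z_k$ be the
unique zero of
\begin{equation}
\label{e:empirical}
\W+\frac1k\Id+\frac1{p_k}\sum_{i=0}^{p_k-1}
\mathsf L_{\omega_i}^*\circ\mathsf Y_{1/k,\omega_i}\circ
\mathsf L_{\omega_i}.
\end{equation}
Suppose that some $\bar z\in\G$ has a multiplier $\bar u$ such that
$\int_\Omega\varphi(\norm{\bar u(\omega)})\mu(d\omega)<+\infty$. Then
$(\widehat z_k)_{k\geq1}$ converges strongly, almost surely and in mean,
to a deterministic solution of \eqref{e:primal}.
\end{theorem}
\begin{proof}
We first construct a deterministic curve, then prove that it converges
to a solution, and finally compare $\widehat z_k$ with it.

Let $\eps\in\,]0,1]$ and $\varrho>0$, and choose $C$ such that
$\varrho t\leq\eps\varphi(t)/2+C$ for every $t\geq0$. If
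$\norm{z-\bar z}\leq\varrho$, then Lemma~\ref{l:3}\ref{l:3i} with
$(x_0,a_0)=(\LW\bar z,\bar u(\omega))$ gives
\begin{equation}
\label{e:dominate}
\phi\bigl(\mathsf Y_{\eps,\omega}(\LW z)\bigr)\leq
3\phi\bigl(\bar u(\omega)\bigr)+4C/\eps\quad\mu\text{-a.e.}
\end{equation}
By Lemma~\ref{l:3} and dominated convergence, the operator
$\mathsf M_\eps\colon z\mapsto
\int_\Omega\LW^*(\mathsf Y_{\eps,\omega}(\LW z))\mu(d\omega)$ is thus well
defined, monotone, and continuous. Let $z^\eps$ be the unique zero of
$\W+\eps\Id+\mathsf M_\eps$, and set
$u^\eps\colon\omega\mapsto\mathsf Y_{\eps,\omega}(\LW z^\eps)$. Set also
$(z^0,u^0)=(\bar z,\bar u)$. Then, for every $\eps\in[0,1]$,
\begin{equation}
\label{e:curve}
u^\eps(\omega)\in\AW\bigl(\LW z^\eps-\eps\nabla\phi(u^\eps(\omega))\bigr)
\ \ \mu\text{-a.e.},\qquad
-\eps z^\eps-\int_\Omega\LW^*\bigl(u^\eps(\omega)\bigr)\mu(d\omega)
\in\W z^\eps,
\end{equation}
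and $R_\eps=\norm{z^\eps}^2/2+\int\phi(u^\eps)\,d\mu$ is finite by
\eqref{e:dominate}.

For $\eps$ and $\delta$ in $[0,1]$, set
\begin{equation}
I(\eps,\delta)=\scal{z^\eps}{z^\delta-z^\eps}
+\int\scal{\nabla\phi(u^\eps)}{u^\delta-u^\eps}\,d\mu,
\end{equation}
which is finite by \eqref{e:gauge}. Let $0\leq\delta<\eps\leq1$. Apply
the monotonicity of $\AW$ and of $\W$ to \eqref{e:curve} at $\eps$ and
at $\delta$, integrate, and add. The terms involving $\LW$ cancel, and we
get $\eps I(\eps,\delta)+\delta I(\delta,\eps)\geq0$. On the other hand,
$I(\eps,\delta)+I(\delta,\eps)\leq0$ because $\nabla\phi$ is monotone.
Hence $I(\eps,\delta)\geq0$. Using the strong convexity of $\phi$ on
balls, we deduce that, for every $t>0$,
\begin{equation}
\label{e:bregman}
R_\delta-R_\eps\geq R_\delta-R_\eps-I(\eps,\delta)\geq
\frac12\norm{z^\delta-z^\eps}^2+\frac{c_t}2
\int_{\max\{\norm{u^\delta},\norm{u^\eps}\}\leq t}
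\norm{u^\delta-u^\eps}^2\,d\mu.
\end{equation}
In particular, $R_\eps$ increases to a limit which is at most $R_0$ as
$\eps\downarrow0$. Furthermore, by \eqref{e:gauge},
\begin{equation}
\label{e:tail}
\int_{\norm{u^\eps}>t}\norm{u^\eps}\,d\mu\leq\frac{R_0t}{\varphi(t)}
\leq\frac{2R_0}{\theta(t)}.
\end{equation}
It follows from \eqref{e:bregman} and \eqref{e:tail} that, for
$0<\delta<\eps\leq1$ and $t>0$,
\begin{equation}
\int\norm{u^\delta-u^\eps}\,d\mu\leq
\sqrt{\frac{2(R_\delta-R_\eps)}{c_t}}+\frac{8R_0}{\theta(t)}.
\end{equation}
Thus, as $\eps\downarrow0$, $z^\eps$ converges strongly to some
$z\in\G$ and $u^\eps$ is Cauchy in mean. Along a suitable sequence,
$u^\eps$ then converges almost everywhere and in mean to a field $u$,
which belongs to $\FG$ by Lemma~\ref{l:1}\ref{l:1i}. The graphs of $\AW$
and $\W$ being closed, we may pass to the limit in \eqref{e:curve}. Hence
$u$ is a multiplier of $z$, and $z$ solves \eqref{e:primal}.

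Now let $k\geq1$ and $\eps=1/k$. The point $\widehat z_k$ is measurable
with respect to the completed $\sigma$-algebra, as the unique fixed point
of a Carath\'eodory mapping. The operator \eqref{e:empirical} is
$\eps$-strongly monotone, and its value at $z^\eps$ contains
\begin{equation}
\zeta_k=\frac1{p_k}\sum_{i=0}^{p_k-1}
\mathsf L_{\omega_i}^*\bigl(u^\eps(\omega_i)\bigr)
-\int_\Omega\LW^*\bigl(u^\eps(\omega)\bigr)\mu(d\omega).
\end{equation}
Therefore $\norm{\widehat z_k-z^{1/k}}\leq k\norm{\zeta_k}$. Split
$u^\eps$ according to whether its norm exceeds $t=p_k^{1/4}$. Using
\eqref{e:tail} and $\theta(t)\leq t$, we obtain
\begin{equation}
\EE\norm{\zeta_k}\leq\frac t{\sqrt{p_k}}+\frac{4R_0}{\theta(t)}
\leq\frac{1+4R_0}{k^3}.
\end{equation}
Consequently, $\sum_{k\geq1}\EE\norm{\widehat z_k-z^{1/k}}<+\infty$.
Since $z^{1/k}\to z$, the proof is complete.
\end{proof}

\begin{remark}
\label{r:2}
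The method of Theorem~\ref{t:2} depends on the gauge, but not on $\mu$
or on the size of the multiplier. The proof uses neither the maximality
of the integral operator nor Assumption~\ref{a:1}\ref{a:1e}. Problem
\eqref{e:empirical} involves finitely many operators and can be treated
by standard splitting methods \cite{Acta24}. The result is qualitative,
as $p_k$ may be very large. Regularization by a nonquadratic term goes
back to Browder \cite{Brow66}, and the convergence of strongly monotone
empirical problems is studied in \cite{Sali19}.
\end{remark}

\section{Limits of sampling methods}
\label{sec:5}

A single family of problems on the real line shows that the preceding
results cannot be improved.

\begin{example}
\label{ex:2}
Set $\Omega=\G=\HW=\RR$, $\LW=\Id$, $\W=N_{[-1,1]}$, and let $\AW$ be the
subdifferential of $x\mapsto\max\{\omega x,-2|\omega|\}$. Let $\mu$ be a
completed Borel probability measure with finite first moment and mean
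$m$. Since $0\in\AW(-2\sign\omega)$, Assumption~\ref{a:1} holds. Since
$\AW x=\{\omega\}$ for $|x|<2$, \eqref{e:primal} reads
$0\in N_{[-1,1]}z+m$. Its solution set is $\{-\sign m\}$ if $m\neq0$,
and $[-1,1]$ otherwise. Every solution has the multiplier
$\omega\mapsto\omega$.

For $|m|\leq1/2$, let $\mu_m$ be the law on $\{-1,1\}$ with mean $m$.
The corresponding problem has a Kuhn--Tucker point of norm at most
$\sqrt2$. We write $\res_m(z)=\inf_{u\in\HH}\res(z,u)$.
\end{example}

A \emph{sampling method} for Example~\ref{ex:2} is a sequence
$(z_n)_{n\in\NN}$ in which $z_n$ is a Borel function of
$\omega_0,\ldots,\omega_{n-1}$ and of an independent random seed. These
functions and the law of the seed do not depend on $\mu$. Such a method
may know all the operators and may perform any computation.
Algorithm~\ref{alg:1} is one of them, and so is the method of
Theorem~\ref{t:2} if its output is kept constant between the sample
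sizes $p_k$. We write $\PP_m$ and $\EE_m$ when $\mu=\mu_m$.

\begin{theorem}
\label{t:3}
Every sampling method for Example~\ref{ex:2} has the following
properties.
\begin{enumerate}
\item
\label{t:3i}
For every $n\geq1$, there exists $m\in[-1/2,1/2]$ such that
$\EE_m\res_m(z_n)\geq1/(10\sqrt n)$.
\item
\label{t:3ii}
Suppose that there exists $C>0$ such that
$\EE_m\res_m(z_n)\leq C/\sqrt n$ for every $n\geq1$ and
$m\in[-1/2,1/2]$. Then $(z_n)_{n\in\NN}$ does not converge in
probability when $\mu=\mu_0$.
\item
\label{t:3iii}
There exists $\mu$ with finite first moment for which
$(z_n)_{n\in\NN}$ does not converge in probability to a solution.
\end{enumerate}
\end{theorem}
\begin{proof}
Projecting onto $[-1,1]$ preserves convergence to a solution and
convergence in probability, and it does not increase the residual. We may
thus assume that $|z_n|\leq1$. We claim that
\begin{equation}
\label{e:lower}
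\bigl[\,0<|m|\leq1/2\ \text{ and }\ z\neq-\sign m\,\bigr]
\quad\Rightarrow\quad\res_m(z)\geq|m|.
\end{equation}
Indeed, let $(a,b)\in\KK(z,u)$, so that $|z|\leq1$ and
$u(\omega)\in\AW(z+b(\omega))$ for $\omega=\pm1$. Suppose that
$\norm b<1/2$. Both atoms have mass at least $1/4$, so $|b(\pm1)|<1$ and
$u(\pm1)=\pm1$. Then $a\in N_{[-1,1]}z+m$, which forces $|a|\geq|m|$.
This proves \eqref{e:lower}. Next, the density of $\PP_m$ with respect to
$\PP_0$ on the first $n$ samples is
$\Lambda_{n,m}=\prod_{i<n}(1+m\omega_i)$, and
\begin{equation}
\label{e:chi}
\EE_0\Lambda_{n,m}^2=(1+m^2)^n\leq e^{nm^2}.
\end{equation}

\ref{t:3i}: Set $m=1/(2\sqrt n)$. By \eqref{e:chi}, the probabilities
under $\PP_{\pm m}$ and under $\PP_0$ of an event determined by $z_n$
differ by at most
$\frac12\EE_0|\Lambda_{n,\pm m}-1|\leq\frac12\sqrt{e^{1/4}-1}<0.3$. Hence
$\PP_m(z_n=-1)+\PP_{-m}(z_n=1)\leq1.6$. For one of the two signs, $z_n$
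therefore misses the solution with probability at least $1/5$, and
\eqref{e:lower} gives the claim.

\ref{t:3ii}: Set $m_n=4C/\sqrt n$. For $n$ large, \eqref{e:lower} yields
$\PP_{\pm m_n}(z_n\neq\mp1)\leq1/4$, and therefore
\begin{equation}
\label{e:gap}
\EE_{-m_n}z_n-\EE_{m_n}z_n\geq1.
\end{equation}
Suppose that $z_n\to z$ in $\PP_0$-probability, hence in $L^2(\PP_0)$,
and fix $j\in\NN$. For large $n\geq j$, \eqref{e:chi} and the
Cauchy--Schwarz inequality give
$|\EE_{\pm m_n}(z_n-z_j)|\leq e^{8C^2}\norm{z_n-z_j}_{L^2(\PP_0)}$.
Moreover, $\EE_{\pm m_n}z_j\to\EE_0z_j$ as $n\to+\infty$. Thus
\eqref{e:gap} implies that $1\leq2e^{8C^2}\norm{z-z_j}_{L^2(\PP_0)}$,
which is impossible for $j$ large.

\ref{t:3iii}: We may assume that the method converges in probability to
a solution for every finitely supported $\mu$. Set $m_0=0$, $n_0=1$,
$\nu_0=\delta_0$, and $m_k=(-2)^{-k}$ for $k\geq1$. Given $\nu_{k-1}$
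and $n_{k-1}$, define
\begin{equation}
\pi_k=\frac{2^{-k-3}}{n_{k-1}},\qquad a_k=\frac{m_k-m_{k-1}}{\pi_k},
\qquad\nu_k=\nu_{k-1}+\pi_k(\delta_{a_k}-\delta_0).
\end{equation}
Then $\nu_k$ is a probability measure with mean $m_k$, for which the
solution is $(-1)^{k+1}$. We can therefore choose $n_k>n_{k-1}$ such
that $(-1)^{k+1}\EE_{\nu_k}z_{n_k}\geq1/2$. The limit
$\mu=\delta_0+\sum_{k\geq1}\pi_k(\delta_{a_k}-\delta_0)$ has first
absolute moment $\sum_{k\geq1}|m_k-m_{k-1}|<+\infty$. A sample from $\mu$
and one from $\nu_k$ can be coupled so as to differ with probability at
most $\sum_{j>k}\pi_j\leq1/(8n_k)$. Hence
$|\EE_\mu z_{n_k}-\EE_{\nu_k}z_{n_k}|\leq1/4$ and
$(-1)^{k+1}\EE_\mu z_{n_k}\geq1/4$. The bounded sequence
$(z_n)_{n\in\NN}$ thus fails to converge in probability under $\mu$.
\end{proof}

\begin{remark}
\label{r:3}
Item \ref{t:3i} shows that the order in \eqref{e:main} is optimal, item
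\ref{t:3ii} that the slowdown in Theorem~\ref{t:1}\ref{t:1iib} is
unavoidable, and item \ref{t:3iii} that the gauge in Theorem~\ref{t:2}
cannot be replaced by $t\mapsto t$. The proof of \ref{t:3i} is the
classical two-point argument, and that of \ref{t:3iii} uses the device of
rare large atoms familiar from testing for a mean \cite{Baha56,Demb94}.
Knowing $\mu$ and selecting the operators adaptively does not improve the
worst-case order either. Indeed, if $\W=\Id$, $\LW=\Id$, and each $\AW$
is a constant $c(\omega)\in[-1,1]$, then the residual is at least
$|z+\int c\,d\mu|$, and the lower bounds for randomized quadrature
\cite{Nova88} apply.
\end{remark}

\section{Applications}
\label{sec:6}

\subsection{Relaxed inclusions and stochastic fixed point problems}

Given $\gamma>0$, the inclusion
\begin{equation}
\label{e:relaxed}
0\in\mathsf Mz,\quad\text{where}\quad
\mathsf M\colon z\mapsto\W z+
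\int_\Omega\LW^*\bigl(\yos{\AW}{\gamma}(\LW z)\bigr)\mu(d\omega),
\end{equation}
is used in \cite[Section~5]{BuiC23} to relax the split common zero
problem. For it, Proposition~\ref{p:1} gives a bound in which the
distance to the solution enters at the faster order $1/n$.

\begin{theorem}
\label{t:4}
Suppose that Assumption~\ref{a:1} holds, let $\bar z$ solve
\eqref{e:relaxed}, and set $\bar u=\yos A\gamma(L\bar z)$. Run
Algorithm~\ref{alg:1} with $\gamma_n=\gamma$ and
$\eps_n=\kappa_n/\gamma$. Then
\begin{equation}
(\forall n\in\NN)\quad
\sqrt{\EE\operatorname{dist}(0,\mathsf Mz_n)^2}\leq
8\sqrt{\kappa_n}\,\norm{\bar u}+\frac{9\kappa_n}\gamma\norm{\bar z}.
\end{equation}
\end{theorem}
\begin{proof}
By Example~\ref{ex:1}, Proposition~\ref{p:1} applies. The monotonicity
of $\W$ and the cocoercivity of $\yos A\gamma$ give
$\gamma\norm{\bar u_n-\bar u}^2\leq\eps_n\scal{\bar z_n}{\bar z-\bar z_n}$.
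Hence $\norm{\bar z_n}\leq\norm{\bar z}$ and
$\norm{\bar u_n-\bar u}^2\leq\kappa_n\norm{\bar z}^2/(4\gamma^2)$. We may
therefore take
$\tau_n^2=2\norm{\bar u}^2+2\kappa_n\norm{\bar z}^2/\gamma^2$ in
Proposition~\ref{p:1}\ref{p:1iii}, and obtain
\begin{equation}
\sqrt{\EE\norm{g_n}^2}\leq4\sqrt{\kappa_n}\,\norm{\bar u}
+4\kappa_n\norm{\bar z}/\gamma.
\end{equation}
It remains to note that $g_n-\eps_nz_n\in\mathsf Mz_n$ and that
$\norm{g_n-\eps_nz_n}\leq2\norm{g_n}+\eps_n\norm{\bar z}$ by
Proposition~\ref{p:1}\ref{p:1i}.
\end{proof}

\begin{example}
\label{ex:3}
Let $(\mathsf R_\omega)_{\omega\in\Omega}$ be nonexpansive operators on
$\G$ such that each mapping $\omega\mapsto\mathsf R_\omega z$ is
measurable and square integrable. Let $\bar z$ be a fixed point of their
mean $\mathsf R$, and set
$\sigma^2=\int_\Omega\norm{\mathsf R_\omega\bar z-\bar z}^2\mu(d\omega)$.
Each $(\Id+\mathsf R_\omega)/2$ is the resolvent of a maximally monotone
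operator $\AW$. Theorem~\ref{t:4} with $\W=0$, $\LW=\Id$, and $\gamma=1$
gives
\begin{equation}
\sqrt{\EE\norm{z_n-\mathsf Rz_n}^2}\leq
8\sqrt{\kappa_n}\,\sigma+18\kappa_n\norm{\bar z}.
\end{equation}
Hence $O(\norm{\bar z}/\delta+\sigma^2/\delta^2)$ evaluations suffice to
reach a residual $\delta$. The first term is the optimal order for a
single nonexpansive operator \cite{Park22}, and the second is the cost of
estimating a mean. The bounds of \cite{CaiS22,Yoon26a} are of order
$\delta^{-3}$, those of \cite{Chen24,Yoon26b} carry logarithmic factors,
and the rate of \cite{LeeK26} does not attain the optimal deterministic
term. Several of these works allow for more general noise; we use the
nonexpansiveness of each $\mathsf R_\omega$, and in return the variance
matters only at $\bar z$.
\end{example}

\subsection{Multistage stochastic variational inequalities}

\begin{problem}
\label{prob:2}
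Let $(\Omega,\mu)$ be the product of standard Borel probability spaces
$(\Xi_t,\mu_t)_{1\leq t\leq T}$, and write
$\omega_{<t}=(\omega_1,\ldots,\omega_{t-1})$ and
$\omega_{\geq t}=(\omega_t,\ldots,\omega_T)$. For every $t$, let $\W_t$
be maximally monotone on a separable real Hilbert space $\mathsf H_t$.
For every $\omega\in\Omega$, let $\AW$ be maximally monotone on
$\mathsf H=\mathsf H_1\oplus\cdots\oplus\mathsf H_T$, and suppose that
the mappings $\omega\mapsto J_{\gamma\AW}x$ are Borel. The task is to
find square-integrable policies
$z_t\colon\Xi_1\times\cdots\times\Xi_{t-1}\to\mathsf H_t$ and
$u=(u_t)_{1\leq t\leq T}\in L^2(\mu;\mathsf H)$ such that, almost
everywhere,
\begin{equation}
u(\omega)\in\AW\bigl(z_1,z_2(\omega_{<2}),\ldots,z_T(\omega_{<T})\bigr)
\quad\text{and}\quad
(\forall t)\;\;-\EE(u_t\,|\,\omega_{<t})\in
\W_t\bigl(z_t(\omega_{<t})\bigr).
\end{equation}
\end{problem}

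Since $\AW$ may depend on the whole scenario, the product structure
covers any process that is simulated from independent seeds. With
$\W_t=0$, this is the extensive form of the monotone multistage
variational inequalities of Rockafellar and Wets \cite{Rock17}. The
decomposition methods of \cite{Bui25,Rock19} require finitely many
scenarios.

Let $\G$ be the Hilbert direct sum of the $L^2$ spaces of policies, set
$\HH=L^2(\mu;\mathsf H)$, let $L\colon\G\to\HH$ be the natural isometric
embedding, and let $\W$ and $A$ act pointwise. Then
$(L^*u)_t=\EE(u_t\,|\,\omega_{<t})$, and Problem~\ref{prob:2} consists in
finding a zero of the operator $\KK$ of \eqref{e:K}. Draw independent
scenarios $(\xi^n)_{n\in\NN}$ with law $\mu$. Start from the constant
policies $z_{0,t}=J_{\gamma_0\W_t}0$ and $v_{0,t}=0$, and define, for
every history $h\in\Xi_1\times\cdots\times\Xi_{t-1}$,
\begin{equation}
\label{e:multi}
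\begin{aligned}
u_n(\omega)&=\yos{\AW}{\gamma_n}
\bigl(z_{n,1},z_{n,2}(\omega_{<2}),\ldots,z_{n,T}(\omega_{<T})\bigr),\\
z_{n+1,t}(h)&=J_{\gamma_n\W_t/6}\bigl(z_{n,t}(h)
-\gamma_n(v_{n,t}(h)+\eps_nz_{n,t}(h))/6\bigr),\\
v_{n+1,t}(h)&=(1-\alpha_n)v_{n,t}(h)+u_{n+1,t}(h,\xi^n_{\geq t})
-(1-\alpha_n)u_{n,t}(h,\xi^n_{\geq t}).
\end{aligned}
\end{equation}

\begin{theorem}
\label{t:5}
Suppose that Problem~\ref{prob:2} has a solution, and run
\eqref{e:multi} with parameters $\gamma_n=\eps_n\downarrow0$ as in
Assumption~\ref{a:2}\ref{a:2a}.
\begin{enumerate}
\item
\label{t:5i}
The conclusions of Theorem~\ref{t:1} hold for the policies
$(z_n,u_n)_{n\in\NN}$.
\item
\label{t:5ii}
For every $n\in\NN$ and $\omega\in\Omega$, the decisions
$(z_{n,t}(\omega_{<t}))_{1\leq t\leq T}$ and the vector $u_n(\omega)$ can
be computed with at most $2\binom{n+T}T$ evaluations of resolvents of
the scenario operators.
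\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:5i}: The pointwise operators $\W$ and $A$ have nonempty domains
and measurable resolvents. They are thus maximally monotone
\cite[Corollary~3.10]{BuiC23}, and their resolvents act pointwise. By
induction, the functions in \eqref{e:multi} are jointly Borel in their
argument and in the samples. They satisfy \eqref{e:scheme} with
$q_{n,t}\colon h\mapsto d_{n,t}(h,\xi^n_{\geq t})$. Set
$\XX_n=\sigma(\xi^0,\ldots,\xi^{n-1})$. Since $\xi^n$ is independent of
$\XX_n$, Fubini's theorem gives $\EE(q_n\,|\,\XX_n)=L^*d_n$ and
\begin{equation}
\EE(\norm{q_n}^2\,|\,\XX_n)=\sum_{t=1}^T\int_\Omega
\norm{d_{n,t}(\omega)}^2\mu(d\omega)=\norm{d_n}^2.
\end{equation}
Hence Assumption~\ref{a:2} holds.

\ref{t:5ii}: The sample $\xi^n$ does not enter into $z_n$ or $u_n$, so
we may reuse this symbol and write $\xi^n=\omega$. Let $\mathbb J$ be the
set of integer tuples $j$ such that $n\geq j_1\geq\cdots\geq j_T\geq0$,
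and set $\omega^j=(\xi_1^{j_1},\ldots,\xi_T^{j_T})$. Call a value
$u_i(\omega^j)$ \emph{listed} if $j\in\mathbb J$,
$i\in\{j_T,j_T+1\}$, and $i\leq n$. There are at most
$2|\mathbb J|=2\binom{n+T}T$ listed values, and $u_n(\omega)$ is one of
them.

A listed value $u_i(\omega^j)$ is obtained by one resolvent evaluation
from the vectors $z_{i,t}(h)$, where $h=\omega^j_{<t}$ and
$1\leq t\leq T$. By \eqref{e:multi}, $z_{i,t}(h)$ is computed, using only
resolvents of $\W_t$, from the values of $u_l$ and $u_{l+1}$ at
$(h,\xi^l_{\geq t})$ for $0\leq l\leq i-2$. Since $l<j_T$, this scenario
is $\omega^{j'}$ with $j'=(j_1,\ldots,j_{t-1},l,\ldots,l)\in\mathbb J$.
Both values are therefore listed, and their iteration indices are less
than $i$. Computing the listed values in order of increasing $i$ proves
the claim.
\end{proof}

\begin{remark}
\label{r:4}
For fixed $T$, a policy with residual $\delta$ is thus evaluated along
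any scenario with $O(\delta^{-2T})$ scenario resolvents. Bounds of this
order are known for the objective or duality gap of convex and
convex--concave multistage programs under boundedness assumptions
\cite{LanZ21,Zhan25}, and the idea of evaluating an iteration on policies
only at the histories where it is needed is taken from \cite{Zhan25}.
Theorem~\ref{t:5} applies to arbitrary maximally monotone operators,
without boundedness or recourse assumptions, and it also provides the
strong convergence of the policies and of the multipliers.
\end{remark}

\end{document}
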